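\documentclass[pra,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\begin{document}
\title{All-versus-nothing violation of every short-range causal theory in the Kitaev spin-lattice model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the anyonic statistics of Kitaev's toric code contradicts a much larger class of theories than local realism. Four parity equations, tested by single-qubit measurements on a patch of linear size $O(r)$, hold with certainty in every ground state. A circuit of causal range $r$ satisfies them with average probability at most $3/4$. The circuit may be classical, quantum, or built in any other causal theory whose devices can be replicated and rewired. On $n$ qubits the bound falls to $2^{-\Omega(n/r^2)}$, and this order of the exponent is optimal. The violation survives a constant error rate per qubit for arbitrarily large $r$. We also construct such a paradox for the quantum double model of every finite group with nontrivial center.
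\end{abstract}

\maketitle

Local realism (LR) attributes correlations between distant measurements to classical data that the systems carry from their common past~\cite{EPR}. Bell inequalities~\cite{Bell} refute this explanation statistically. The Greenberger-Horne-Zeilinger (GHZ) paradox~\cite{GHZ,Mermin} refutes it with a few perfect correlations that no predetermined values can satisfy. Such a refutation shows that some common cause is nonclassical. It does not in itself show how far that cause must reach, because entanglement between neighboring particles already violates LR.

The distinction matters for Kitaev's toric code~\cite{Kitaev03}, whose anyons are a property of large scales. Hu, Deng and Chen~\cite{HDC} built a GHZ paradox from its string operators and concluded that the anyonic statistics has no local realistic description. Their basic paradox involves eight adjacent qubits, so a quantum circuit of constant depth reproduces it. Later nonlocal games gave scalable advantages over classical players~\cite{BBS,Hart,Zhao}. Fr\'oes \emph{et al.}~\cite{Froes} self-test the code space even when the devices exchange classical messages over a fixed fraction of the lattice, extending the approach of Ref.~\cite{Barrett}. They assume quantum theory, their messages may not depend on measurement outcomes, and an error $\epsilon$ in the statistics certifies a distance $O(k^2\sqrt\epsilon)$ on a lattice of side $k$. Shallow quantum circuits are excluded by the bounds of Refs.~\cite{BHV,Haah,LLY}, which rely on quantum theory and on trusted operators. Theory-independent network tests are known for GHZ and caterpillar graph states~\cite{CWR,CMCAR}. Of these, GHZ states resist communication between neighbors, through their long-range correlations, while linear cluster states do not~\cite{CMCAR}. The toric code has no long-range correlations to offer: inside a contractible patch, two sets of qubits that touch no common vertex or face are in a product state.

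In this work we show that the anyonic statistics nevertheless excludes every short-range causal theory, with untrusted detectors and with arbitrary systems exchanged after the settings are known. The idea is to move the dual loop from one GHZ equation to the next. For such equations the existence of predetermined values, which LR postulates, follows from short range alone. We prove this first and obtain the paradox. We then amplify it to the optimal exponential order, extend it to other gauge groups, and show that it tolerates a constant noise rate. To our knowledge this is the first theory-independent test of topological order.

The model has one qubit at the midpoint of each edge of a $k\times k$ square lattice on a torus, so there are $n=2k^2$ qubits. Every ground state $|{\rm g}\rangle$ is fixed by the vertex and face operators
\begin{equation*}
A_{\mathcal V}=\prod_{j\in\mathcal V}\sigma_j^x,\qquad
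B_{\mathcal F}=\prod_{j\in\mathcal F}\sigma_j^z .
\end{equation*}
Let $L_z$ be a contractible loop of edges, and let the dual loop $L_x$ consist of the edges with exactly one end in a given set of vertices. The string operators
\begin{equation}
S^x_{L_x}=\prod_{j\in L_x}\sigma_j^x,\qquad
S^z_{L_z}=\prod_{j\in L_z}\sigma_j^z
\end{equation}
are products of the $A_{\mathcal V}$ and of the $B_{\mathcal F}$, respectively, and so they fix $|{\rm g}\rangle$. They carry the two kinds of anyon around the loops. The two strings anticommute at each crossing, which is the mutual statistics of these anyons. All distances below are in the maximum norm.

Next we describe the models to be excluded. A \emph{causal model} is a finite acyclic circuit of devices, each with a position in the plane. A wire carries a system of arbitrary nature from one output port to one input port. The setting of site $j$ enters a device located at $j$, and the outcome of site $j$ leaves a device located at $j$. All devices also receive a classical random variable $\lambda$, independent of the settings. The \emph{past} of an outcome consists of the device that emits it and all devices from which that device can be reached along wires. The model has \emph{range} $r$ if the past of every outcome lies within distance $r$ of its site. About the underlying theory we make only the two assumptions that are standard for network tests~\cite{CWR,WSF}.

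(R) \emph{Replication.} Copies of the devices may be assembled into a new acyclic circuit. Each input port is fed by a copy of the port that fed it originally, each output port feeds at most one wire, and unused systems are discarded. For given settings and $\lambda$, the outcomes have a joint distribution that depends only on the wiring diagram.

(C) \emph{Causality.} The marginal distribution of a set of outcomes depends only on the subcircuit formed by their pasts, with its settings and $\lambda$.

No system is assumed to be clonable. LR is the case $r=0$. Range-$r$ models also include all mixtures of nearest-neighbor quantum circuits of depth $r$, with arbitrary ancillas, local feedforward and gates that depend on nearby settings. They include fermionic circuits~\cite{DAriano} and short-range networks of nonsignaling boxes as well.

We now construct the tests (Fig.~\ref{fig}). Fix integers $r,w\ge0$ and $\ell$ with
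\begin{equation}\label{scale}
r+w\le \ell-1 .
\end{equation}
The width $w$ is needed only for noise and may be set to zero at first. In coordinates $(\xi,\eta)$, \emph{column} $i$ is the lattice path $\xi=4i\ell$, $0\le\eta\le6\ell$, for $i=1,\dots,N$. Two horizontal \emph{rails}, at $\eta=0$ and $\eta=6\ell$, join the ends of the columns. The \emph{zone} $D_i$ is the rectangle $|\xi-4i\ell|\le\ell$, $\ell\le\eta\le5\ell$. The qubit at $(4i\ell,4\ell+\frac12)$ is called $q_i$.

A test is labeled by $s\in\{0,1\}^N$, and column $i$ is \emph{active} if $s_i=1$. The dual loop $L_x(s)$ bounds the vertex set $R(s)=\bigcup_iR_i(s_i)$, where $R_i(s_i)$ is given by
\begin{equation}
(4i-2)\ell<\xi\le(4i+2)\ell,\quad (2+2s_i)\ell<\eta\le8\ell .
\end{equation}
Thus $L_x(s)$ passes through $D_i$ at a height that depends on $s_i$, and it meets an active column at $q_i$.

Each qubit receives a setting $x$, $y$ or $z$. Outside the zones, a qubit receives $z$ if it is within distance $\ell-1$ of a rail or column, and $x$ otherwise. If $s_i=0$, all of $D_i$ receives $x$. If $s_i=1$, then $q_i$ receives $y$. In that case any other qubit of $D_i$ receives $x$ if its vertical distance from $q_i$ is smaller than its horizontal distance, and $z$ otherwise. In the quantum experiment the setting names the Pauli operator that is measured.

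\begin{figure}
\begin{tikzpicture}[scale=0.55]
\foreach \i in {1,2,3}{
 \fill[gray!20] ({4*\i-1},1) rectangle ({4*\i+1},5);
 \node at ({4*\i},-0.6) {$D_{\i}$};}
\draw[dotted,thick] (8,0)--(8,6) (2,4)--(2,2)--(6,2)
 (6,4)--(10,4) (10,2)--(14,2)--(14,4);
\draw[blue,very thick] (4,0) rectangle (12,6);
\draw[red,very thick,dashed] (2,8)--(2,4)--(6,4)--(6,2)--(10,2)
 --(10,4)--(14,4)--(14,8)--cycle;
\fill (4,4) circle (5pt); \fill (12,4) circle (5pt);
\node at (4.55,4.5) {$q_1$}; \node at (12.55,4.5) {$q_3$};
\node at (3,7.4) {$L_x$}; \node at (10,6.5) {$L_z$};
\end{tikzpicture}
\caption{The test $s=101$. The zones are shaded, and dotted lines show the pieces that only other tests use. The strings of $s_i=0$ and of $s_i=1$ enter $D_i$ through different parts of its boundary.}\label{fig}
\end{figure}

For the toric code take $N=3$ and $s\in\{000,110,011,101\}$. Let $L_z(s)$ be the rectangle formed by the two active columns and the rails between them, with $L_z(000)$ empty. Let $W_s$ be the product of the measured Pauli operators over $L_x(s)\cup L_z(s)$. Then $W_{000}=S^x_{L_x}$. In each of the other tests the loops share two qubits, at which $\sigma^x\sigma^z=-i\sigma^y$, so that $W_s=-S^x_{L_x}S^z_{L_z}$. Hence
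\begin{subequations}\label{ghz}
\begin{align}
W_{000}|{\rm g}\rangle&=+|{\rm g}\rangle, &
W_{110}|{\rm g}\rangle&=-|{\rm g}\rangle,\\
W_{011}|{\rm g}\rangle&=-|{\rm g}\rangle, &
W_{101}|{\rm g}\rangle&=-|{\rm g}\rangle .
\end{align}
\end{subequations}
The signs come from the mutual statistics exactly as in Ref.~\cite{HDC}. There, however, the loop $L_x$ is required to be the same in all four equations. Large loops of varying shape also appear in Ref.~\cite{Froes}, where they serve to hide settings from nearby qubits.

It is useful to cut the loops, with the active $q_i$ removed, into straight \emph{segments}:

(a) the top of $L_x$ and its two sides above height $4\ell$;

(b) for $0\le i\le3$, the vertical piece of $L_x$ at $\xi=(4i+2)\ell+\frac12$ between heights $2\ell$ and $4\ell+1$, which is present when $s_i\ne s_{i+1}$ (put $s_0=s_4=1$);

(c) the two rails between columns 1 and 2, present when $s_1=1$, and the two between columns 2 and 3, present when $s_3=1$;

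(d) the horizontal pass of $L_x$ through $D_i$, of length $4\ell$, cut in two at $q_i$ when $s_i=1$;

(e) each active column, cut in two at $q_i$.

\noindent A test uses at most $3+2+4+5+4=18$ segments. Those of type (a) occur in all four tests, and every other segment occurs in exactly two. To each segment we assign a sign, which may be any fixed function of the outcomes within distance $w$ of it. Let $M_s$ be the product of these signs and of the outcomes $\pm1$ at the active $q_i$. The test is \emph{passed} if $M_s$ equals the eigenvalue in Eqs.~(\ref{ghz}). If each sign is simply the product of the outcomes on its segment, a ground state always passes.

We next show how short range produces predetermined values. Let $T_s$ be the set of sites whose outcomes are read in test $s$.

\emph{Lemma. Let $D_1,\dots,D_N$ be disjoint rectangles, and consider a family of tests $s\in\{0,1\}^N$ with the following properties.}

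(i) \emph{The settings outside the rectangles do not depend on $s$, and those in $D_i$ depend only on $s_i$.}

(ii) \emph{If $s_i\neq t_i$, no point on the boundary of $D_i$ is within distance $r$ of both $T_s$ and $T_t$.}

\noindent\emph{Then for every range-$r$ model there are jointly distributed variables, one $m_j$ for each site outside the rectangles and a pair $m_j^0,m_j^1$ for each site inside, with the following property. For every $s$, the outcomes on $T_s$ are distributed as the $m_j$ outside and the $m_j^{s_i}$ in $D_i$.}

To prove this, fix $\lambda$ and let $P_s$ be the union of the pasts of the outcomes on $T_s$. For a device $v$, write $v[s]=(v,s_i)$ if $v$ lies in $D_i$, and $v[s]=v$ if it lies in no rectangle. Build a new circuit with one copy of $v$ for each distinct symbol $v[s]$ with $v\in P_s$. Give this copy the setting, if any, that $v$ has in test $s$. By (i) the setting is unambiguous. For every test $s$ and every wire $u\to v$ with $v\in P_s$, we also have $u\in P_s$, and we connect the corresponding ports of $u[s]$ and $v[s]$. Identical connections are counted once.

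Every input port is now fed, and we must check that no port has two different connections. Two connections at one port come from the same wire $u\to v$ and from tests $s,t$ with $v\in P_s\cap P_t$. It therefore suffices to show that
\begin{equation}\label{nofan}
u[s]=u[t]\iff v[s]=v[t].
\end{equation}
This is clear if $u$ and $v$ lie in the same rectangle or both lie outside. Otherwise, let $D_i$ be any rectangle that contains exactly one of them. Both devices are in the past of one site of $T_s$, so the straight line between them stays within distance $r$ of that site. The same holds for some site of $T_t$. The line meets the boundary of $D_i$, and (ii) gives $s_i=t_i$. Both sides of Eq.~(\ref{nofan}) are then true.

The new circuit is acyclic, because erasing the labels maps a directed cycle to one in the original circuit. By (R) all its outcomes have a joint distribution. We call them $m_j$ and $m_j^0,m_j^1$, and give arbitrary fixed values to those that no test reads. The past of the outcomes labeled by test $s$ is $\{v[s]:v\in P_s\}$, an exact copy of $P_s$ with the settings of that test. By (C) these outcomes have the required distribution. Averaging over $\lambda$ completes the proof.

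The method is the nonfanout inflation of Refs.~\cite{WSF,CWR}. That one copy of a party per setting yields a local model is known from Refs.~\cite{TDS,MAG}. The new step is that condition (ii) allows both copies to be attached at once, with nothing cloned. One copy then passes over the other, much as in Haah's twist product of two loop operators~\cite{Haah}.

Our settings satisfy (i) by construction. For (ii), note that $T_s$ lies within distance $w$ of the loops. Every segment other than the pass through $D_i$ and column $i$ is at distance at least $\ell-\frac12$ from $D_i$. By Eq.~(\ref{scale}), a boundary point of $D_i$ within $r$ of $T_s$ is therefore within $\ell-1$ of that pass or, if $s_i=1$, of that column. For $s_i=0$ such a point lies on a vertical side of $D_i$, at a height strictly between $\ell$ and $3\ell$. For $s_i=1$ it lies on a vertical side above $3\ell$, or on a horizontal side. These sets are disjoint, so (ii) holds.

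The contradiction now follows. Fix the values of all variables in the Lemma. The sign of a segment of type (a), (b) or (c) depends only on variables outside the zones. The sign of a segment of type (d) or (e) depends on these and on the $m_j^{s_i}$ of its own zone, and $s_i$ is the same in both tests that use it. So each segment has one sign for all tests, and it occurs an even number of times. The same is true of the outcome at $q_i$. Hence
\begin{equation}
M_{000}M_{110}M_{011}M_{101}=+1,
\end{equation}
whereas Eqs.~(\ref{ghz}) require $-1$. At least one test fails for every value of the variables. We conclude that \emph{every causal model of range $r$ obeys}
\begin{equation}\label{mermin}
\langle M_{000}\rangle-\langle M_{110}\rangle-\langle M_{011}\rangle-\langle M_{101}\rangle\le2,
\end{equation}
\emph{while every ground state gives $4$.} Equivalently, such a model passes a uniformly random test with probability at most $3/4$.

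This is Mermin's bound for LR~\cite{Mermin}. For $w=0$ it is attained by fixed outcomes: let one site on the top of $L_x$ answer $-1$ and all others $+1$. So in these four tests, short-range entanglement, communication and postquantum resources give no advantage over LR at all. The loops and their $(r+w)$-neighborhoods fit inside a box of size $14\ell\times10\ell$. With $w=0$ and $\ell=r+1$, the paradox reaches $r=\lfloor k/14\rfloor-1$.

The construction extends in two directions. First, the torus holds
\begin{equation}
K=\lfloor k/14\ell\rfloor\,\lfloor k/10\ell\rfloor
\end{equation}
boxes with disjoint interiors, and we may choose an independent random test in each. The Lemma applies to all $3K$ zones together. Once its variables are fixed, the result in a box depends only on the test chosen there, and at least one of the four choices fails. The number $J$ of boxes passed is thus dominated by a binomial variable with parameters $K$ and $3/4$. Using Hoeffding's inequality for the second bound, \emph{every range-$r$ model obeys}
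\begin{equation}\label{exp}
\Pr(J=K)\le(3/4)^K,\quad \Pr(J\ge\tfrac45K)\le e^{-K/200}.
\end{equation}
For $\ell=r+1\le k/14$ and $r\ge1$, the first bound is $2^{-\Omega(n/r^2)}$. A quantum state passes all the tests with probability at least its weight in the ground space. Equation~(\ref{exp}) thus contains the exponential overlap bound of Li, Lee and Yoshida~\cite{LLY} for the toric code, with the same scaling, and frees it from trusted operators and from quantum theory.

No other test has an exponent of larger order. Divide the vertices into $\lceil k/k_0\rceil^2$ rectangular blocks of side at most $k_0$. Prepare $|0\rangle^{\otimes n}$ and measure all $A_{\mathcal V}$. In each block with an even number of outcomes $-1$, join them in pairs by $\sigma^z$ strings inside the block. This quantum circuit has range $k_0+O(1)$. The outcomes are uniform over the patterns of even total parity, so all blocks are even with probability $2^{1-\lceil k/k_0\rceil^2}$. In that event the state is exactly $|{\rm g}_0\rangle\propto\prod_{\mathcal V}(1+A_{\mathcal V})|0\rangle^{\otimes n}$. For $r$ above a fixed constant, any test that $|{\rm g}_0\rangle$ passes with certainty by single-qubit measurements is therefore passed by a range-$r$ model with probability at least $2^{-O(n/r^2)}$.

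Second, consider Kitaev's model for a finite group $G$~\cite{Kitaev03}. The edges point upward or to the right, and each carries a basis $|h\rangle$, $h\in G$. In a ground state, the ordered product of the labels around a contractible loop is the identity. The state is also invariant under gauge transformations, which send the label $h$ of an edge to $f_{\rm tail}\,h\,f_{\rm head}^{-1}$. Suppose that $G$ has a central element $c$ of order $d\ge2$, and put $\omega=e^{2\pi i/d}$. Write $h=c^z\tau$, where $0\le z<d$ and $\tau$ is a fixed coset representative, and define
\begin{equation}
X|h\rangle=|ch\rangle,\qquad
Y|h\rangle=e^{2\pi i/d^2}\omega^{-\delta_{z,d-1}}|ch\rangle .
\end{equation}
Both operators preserve $\tau$, and $X^d=Y^d=1$. Setting $x$ measures $X$, setting $y$ measures $Y$ and $\tau$, and setting $z$ measures $h$. We write $m_j$ for the observed eigenvalue of $X$ or $Y$.

Fractional phases like that in $Y$ are familiar from qudit GHZ paradoxes~\cite{ZK}. They are needed here because, for odd $d$, Pauli measurements on a stabilizer state have a local model~\cite{Gross}. Their action depends on the random outcomes along a column, and the $\mathbb Z_d$ game of Ref.~\cite{BBS} uses joint operations on whole loops. We keep the measurements on single sites and use a pigeonhole argument instead.

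Take $w=0$ and $N=d|G|+1$. The tests are $s=0$ and all $s$ with exactly $d$ ones. Let $\Gamma_i$ be the path that runs from the foot of column 1 along the lower rail, up column $i$, and back along the upper rail to the top of column 1. For an active $i$, let $\theta_i\in G$ be the ordered product of the outcomes along $\Gamma_i$, inverted on edges traversed backward, with the outcome $\tau$ used at $q_i$. Define
\begin{equation}
\mu(s)=\prod_{j\in L_x(s)}m_j^{\varepsilon_j(s)},
\end{equation}
where $\varepsilon_j(s)=+1$ if edge $j$ points into $R(s)$, $-1$ if it points out, and $0$ for $j\notin L_x(s)$. The conditions for passing are
\begin{subequations}\label{group}
\begin{align}
\mu(0)&=1,\\
\mu(s)&=\omega\quad\text{if $s\neq0$ and all active $\theta_i$ agree}.
\end{align}
\end{subequations}
A test $s\ne0$ whose $\theta_i$ do not all agree counts as passed.

Every ground state passes. Since $c$ is central, the gauge transformation by $c^{-1}$ on $R(s)$ is $U=\prod_jX_j^{\varepsilon_j(s)}$, which gives $\mu(0)=1$. For $s\ne0$, first perform the measurements that determine the active $\theta_i$. They commute with $U$, so $U$ still fixes the state. The product of the labels along $\Gamma_i$ is $c^{z_i}\theta_i$, where $z_i$ belongs to $q_i$, and this product is the same for all $i$. If the $\theta_i$ agree, the state is thus supported on equal values of the $d$ active $z_i$. On that subspace $Y^{\otimes d}=\omega X^{\otimes d}$. As $\varepsilon_{q_i}=+1$, the operator measured by $\mu(s)$ acts as $\omega U$, which gives $\mu(s)=\omega$.

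No range-$r$ model always passes. The check of (i) and (ii) is unchanged, so fix the variables of the Lemma. Each $\theta_i$ then has one value in all tests with $s_i=1$. The exponents $\varepsilon_j(s)$ are affine in $s$, because the indicator function of $R(s)$ is, and the factor of $\mu(s)$ from $D_i$ depends only on $s_i$. Hence $\mu(s)=\mu(0)\prod_i\nu_i^{s_i}$ for some $d$th roots of unity $\nu_i$. Since $N>d|G|$, some set $I$ of $d+1$ columns has a common value of $\theta_i$. Equations~(\ref{group}) would require $\prod_{j\in I\setminus\{i\}}\nu_j=\omega$ for every $i\in I$. The product of these $d+1$ equations is $1=\omega^{d+1}=\omega$, which is false. Therefore, \emph{for every finite group with nontrivial center, each range-$r$ model fails a uniformly random test with probability at least $[1+\binom Nd]^{-1}$, independently of $r$.} This covers all nontrivial Abelian groups, and also non-Abelian models such as those of the dihedral and quaternion groups of order eight.

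Finally, we turn to what an experiment on the toric code would require. Only four patterns of single-qubit Pauli measurements are used. The obstacle is noise, since a bare parity decays exponentially with the length of the loop. Suppose that the ideal outcomes are flipped on a random set $F$ with
\begin{equation}\label{noise}
\Pr(A\subseteq F)\le p^{|A|}\quad\text{for every set $A$ of qubits}.
\end{equation}
This local stochastic model~\cite{BGKT} includes independent Pauli errors and faulty readout. We claim that \emph{for every $r$, with $w=r+3$ and $\ell=2w$, the signs of the segments can be chosen so that a noisy ground state passes each test with probability at least $1-100p$ whenever $p\le10^{-3}$.} Thus Eq.~(\ref{mermin}) is violated at a noise rate that does not depend on $r$.

A decoder acting on a whole loop could spoil the cancellation behind Eq.~(\ref{mermin}), so we decode each segment separately. We use the path counting of Ref.~\cite{DKLP}, with tapered regions like those used to encode a qubit into a surface code~\cite{Lodyga}. Consider a segment of $L_x$ with $\Lambda\le12\ell=24w$ qubits. The segments of $L_z$ are treated in the same way on the dual lattice. Label the vertices on its two sides by $(a,\pm b)$ with $b\ge1$, so that its edges join $(a,1)$ to $(a,-1)$ for $1\le a\le\Lambda$. Call $(a,\pm b)$ a \emph{check} if
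\begin{equation}
b<H(a)\equiv\min(a,\Lambda+1-a,w+1).
\end{equation}
The \emph{window} consists of the segment and all edges that touch a check.

The window lies within distance $w$ of the segment. Moreover, the transverse distance of each of its qubits is smaller than the longitudinal distance from either of the points $a=0$ and $a=\Lambda+1$. By our choice of settings, the whole window is therefore measured in the basis $x$, also next to $q_i$. The ideal outcomes around each check multiply to $+1$. Choose, by a fixed rule, a smallest subset $E$ of the window whose flipping restores this at all checks. Such a set exists for any outcomes, since each check is joined within the window to a vertex that is not a check. The sign of the segment is its parity after $E$ has been flipped.

Let $\Delta$ be the symmetric difference of $E$ and the part of $F$ in the window. It has even degree at every check. It thus splits into cycles and self-avoiding paths, where each path has checks as its interior vertices and no check as an end. The only window edges that join the two sides are those of the segment. If the sign differs from the ideal parity, one of these paths must therefore join the two sides. Let its length be $m$. At least $\kappa=\lceil m/2\rceil$ of its edges lie in $F$, since otherwise adding the path to $E$ would make $E$ smaller.

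We count such paths. Because $H$ changes by at most one per step, the ends have the form $(a,H(a))$ and $(a',-H(a'))$, and
\begin{equation*}
m\ge H(a)+H(a')-1+|a-a'|\ge2H(a)-1 .
\end{equation*}
Hence $H(a)\le\kappa$. This leaves at most $2\kappa$ starting points when $\kappa\le w$, which includes $\kappa=2,3$, and at most $\Lambda\le24\kappa$ otherwise. There are two paths of length one. There is none of length two, because the ends of a segment edge are either both checks or both not. From each starting point there are at most $3^m$ paths of length $m$, and each has $\binom m\kappa\le2^{m-1}$ subsets of size $\kappa$. The lengths $2\kappa-1$ and $2\kappa$ together contribute at most $\frac7{12}(36p)^\kappa$ per starting point. With $\rho=36p$, the sign is wrong with probability at most
\begin{equation}
2p+\frac7{12}\Big(4\rho^2+6\rho^3+24\sum_{\kappa\ge4}\kappa\rho^\kappa\Big)\le5.3\,p .
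\end{equation}
The last inequality holds at $p=10^{-3}$, and hence for smaller $p$ because the series has positive coefficients. A test has at most 18 segments and two qubits $q_i$, so it fails with probability at most $18\times5.3p+2p<100p$. This proves the claim.

The estimate is a union bound over sets $A$ inside one box. By Eq.~(\ref{noise}), any $t$ given boxes therefore all fail with probability at most $10^{-t}$. Summing over all sets of boxes gives $\langle2^{K-J}\rangle\le1.1^K$, and Markov's inequality yields
\begin{equation}
\Pr(J\ge\tfrac45K)\ge1-1.1^K2^{-K/5}\ge1-e^{-K/25}.
\end{equation}
By Eq.~(\ref{exp}), a range-$r$ model reaches the same score with probability at most $e^{-K/200}$. Even at constant noise, a single run on a lattice with $k\gg r$ thus separates the toric code from all range-$r$ models with an error exponentially small in $n/r^2$.

In summary, rerouting the dual loop turns the GHZ paradox of the toric code into a contradiction with every short-range theory that obeys (R) and (C). The violation is maximal for four equations, has the optimal exponential order on the full lattice, and persists under constant noise. We have not optimized the constants, and the proven noise rate is far below the memory threshold of the code. Groups with trivial center and general string-net models remain open. A theory whose wires themselves carry anyons is also outside our scope, since its predictions can depend on how the wires are braided, contrary to (R).

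We add that these results do not follow from long-range entanglement alone. Take a simply connected patch of Kitaev's honeycomb model~\cite{Kitaev06}, in the uniform mixture of the states with all hexagon operators equal to $+1$. It has emergent fermions, and on a large patch it is not a mixture of short-range entangled spin states~\cite{LLY}. Yet Kitaev's Majorana representation gives it a causal model of range one. On each edge $jj'$ of type $\alpha$, a source emits two fermionic modes in the state $(1+iu_{jj'}\gamma_j^\alpha\gamma_{j'}^\alpha)/4$, with $u_{jj'}=\pm1$. Boundary sites take their missing Majorana operators from maximally mixed modes. Site $j$ measures with $\sigma_j^x=-i\gamma_j^y\gamma_j^z$ and its cyclic permutations, which obey the Pauli algebra. A product of these operators has nonzero mean only if its Majorana operators pair up along edges. It is then a product of hexagon operators up to sign, and the $u_{jj'}$ can be chosen to make each hexagon operator $+1$. All single-spin measurements on the mixture are thus reproduced, in line with the recent separation of fermionic from bosonic networks~\cite{Fermions}. The exchange sign of these fermions has a short-range causal explanation, while the mutual statistics of the toric code has none.

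\end{document}
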